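\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Dk}{{\bf D}^k}
\newcommand{\Bn}{{\bf B_n}}
\newcommand{\bR}{{\bf R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Hyperbolic geometry on the regular polydisk]
{Hyperbolic geometry on the regular polydisk via Poisson kernels on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that the Harnack and Poisson metrics of the regular polydisk $\Dk(\cH)$ coincide, that this metric is complete and invariant under free holomorphic automorphisms, that it induces the operator norm topology, and that it is equivalent to the Kobayashi distance on the scalar polydisk. We give a short, elementary proof of the whole theorem. One integral formula reduces Harnack domination to a pointwise inequality between operator-valued functions on the torus $\TT^k$; no dilation theory or completely positive maps are needed. The proof gives completeness on every Harnack part of the closed polydisk, without the spectral restriction of the original statement. We also extend this to regular polyballs and recover their Schwarz-Pick lemmas.
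\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Harnack domination and Poisson kernels on the torus
\item[2.] Completeness and invariance on the Harnack parts
\item[3.] The hyperbolic geometry of the regular polydisk
\item[4.] From the polydisk to the regular polyballs
\end{enumerate}
\quad References
}

\section*{Introduction}

The Poincar\'e distance on the unit disk,
$$
\delta_\DD(z,w)=\frac12\ln\frac{1+|\psi_z(w)|}{1-|\psi_z(w)|},\qquad \psi_z(w):=\frac{z-w}{1-\bar zw},
$$
measures the best constant in Harnack's inequality between the points $z$ and $w$. This description still makes sense when the points are operators. Harnack domination of contractions was introduced by I.~Suciu \cite{Su} and studied in \cite{Fo} and \cite{AST}, and the associated hyperbolic metric is due to Suciu and Valu\c sescu \cite{SV}. Popescu extended the theory to the noncommutative ball (\cite{Po-ball}, \cite{Po-dil}) and then to regular polyballs \cite{Po}.

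The paper \cite{Po} culminates in a seven-part theorem on the regular polydisk \cite[Theorem 4.3]{Po}. Its proof uses a structure theorem for positive free $k$-pluriharmonic functions, which rests on a Naimark type dilation \cite{Po-pluri} and the theorems of It\^o and Fuglede. It also uses a composition theorem obtained through multi-Toeplitz operators, an auxiliary complete metric, and the theory of the ball from \cite{Po-ball}. Our purpose is to prove the theorem without any of these.

We first recall the definitions from \cite{Po}. Let $\cH$ be a nonzero Hilbert space. For a commuting tuple $X=(X_1,\dots,X_k)$ in $B(\cH)$, put
$$
\Phi_i(T):=X_iTX_i^*,\qquad \Delta_X:=(\id-\Phi_1)\cdots(\id-\Phi_k)(I).
$$
The {\it regular polydisk} $\Dk(\cH)$ consists of the commuting tuples with all $\|X_i\|<1$ and $\Delta_X$ positive and invertible. Its norm closure is $\Dk(\cH)^-$. A point $z\in\DD^k=\Dk(\CC)$ is identified with $(z_1I,\dots,z_kI)$. For $m\in\ZZ^k$, let $m^+$ and $m^-$ be its coordinatewise positive and negative parts, let $|m|:=\sum|m_i|$, and write $X^{[m]}:=X^{m^+}(X^{m^-})^*$. A {\it free $k$-pluriharmonic function} is a series
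\begin{equation}\label{F}
F(X)=\sum_{m_1\in\ZZ}\cdots\sum_{m_k\in\ZZ}a_m\otimes X^{[m]},\qquad a_m\in B(\cE),
\end{equation}
which converges in norm on $\Dk(\cK)$ for every Hilbert space $\cK$; here $\cE$ is a separable Hilbert space. It is {\it positive} if all its values are positive, and {\it free holomorphic} if $a_m=0$ whenever $m^-\ne0$. The {\it free pluriharmonic Poisson kernel} is
$$
\cP(\bR,X):=\sum_{m\in\ZZ^k}(\bR^{m^+})^*\,\bR^{m^-}\otimes X^{[m]},
$$
where $\bR=(R_1,\dots,R_k)$ are the coordinate shifts on the Hardy space $H^2(\DD^k)$.

For $A,B\in\Dk(\cH)^-$ and $c>0$, write $A\prec^H_cB$ if
\begin{equation}\label{dom}
F(rA)\le c^2F(rB),\qquad r\in[0,1),
\end{equation}
for all positive free $k$-pluriharmonic $F$. Write $A\prec_c^PB$ if \eqref{dom} holds for $F=\cP(\bR,\cdot)$. The symbols $\sim^H_c$ and $\sim^P_c$ denote domination in both directions, and an omitted subscript means ``for some $c$''. The classes of $\sim^H$ and $\sim^P$ are the {\it Harnack parts} and the {\it Poisson parts}. On them one defines, respectively,
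$$
\delta_H(A,B):=\ln\inf\{c>1:\ A\sim^H_cB\},\qquad
\delta_\cP(A,B):=\ln\inf\{c>1:\ A\sim^P_cB\}.
$$

In Section 1, we attach to each $X\in\Dk(\cH)$ a positive function $P_X$ on $\TT^k$ such that
$$
F(rX)=\int_{\TT^k}F(r\zeta)\otimes P_X(\zeta)\,d\zeta .
$$
This formula replaces the structure theorem. It shows that $P_X\le c^2P_Y$ implies $X\prec^H_cY$, and since $\cP(\bR,X)$ is the Toeplitz operator with symbol $P_X$, the two domination relations coincide. In Section 2, we obtain completeness by testing \eqref{dom} on functions of degree one, and invariance by testing it on $P_{r\Psi(X)}(\zeta)$. In Section 3, we state Popescu's theorem (Theorem \ref{main}) and finish its proof. Apart from elementary operator theory and Fourier series, we quote only two classical facts about $\DD^k$: the form of its automorphisms and the formula for its Kobayashi distance. Section 4, which is not needed for that theorem, treats general polyballs.

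Several ingredients have clear antecedents. For $k=1$, the description of Harnack domination by Poisson kernels is classical (see \cite[Theorem 2.1]{BST} and \cite[Proposition 2.1]{Po-dil}), and M\"obius invariance is in \cite{AST}. Operator-valued Poisson kernels for the polydisk are familiar from the theory of regular dilations \cite[Chapter I]{SzF} and from the work of Curto and Vasilescu \cite{CV}. The factorization of $\cP(\bR,X)$ is in \cite{Po-pluri}, and we deduce the distance formula from it as in \cite{Po}. The completeness argument is the usual one for part metrics on cones, which goes back to Thompson \cite{Th}. Theorem \ref{transfer} adapts the reconstruction operator of \cite[Theorem 2.2]{Po-dil}. Our contribution is to show that these elementary tools suffice for the whole theorem. The question raised in \cite{Po} of whether $\delta_H=\delta_\cP$ on every regular polyball is not addressed here.

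\section{Harnack domination and Poisson kernels on the torus}

In this section, we reduce both domination relations to one inequality on $\TT^k$, and we identify the Harnack part of $0$. The first two lemmas are routine; they show that \eqref{dom} makes sense and that we may pass to limits in it.

\begin{lemma}\label{radial}
If $X\in\Dk(\cH)$, then $I-X_iX_i^*\ge\Delta_X$ for each $i$. If $A\in\Dk(\cH)^-$ and $r\in[0,1)$, then $\Delta_{rA}\ge(1-r^2)^kI$, so $rA\in\Dk(\cH)$.
\end{lemma}

\begin{proof}
The maps $\Phi_i$ associated with $X$ commute, preserve positivity, and have norm less than $1$. Hence, for $J\subset\{1,\dots,k\}$,
$$
\Delta_X^J:=\prod_{i\in J}(\id-\Phi_i)(I)=\prod_{i\notin J}\Big(\sum_{q\ge0}\Phi_i^q\Big)(\Delta_X)\ge\Delta_X\ge0 .
$$
The case $J=\{i\}$ is the first assertion. Since $\id-r^2\Phi_i=(1-r^2)\id+r^2(\id-\Phi_i)$, we have
$$
\Delta_{rX}=\sum_J(1-r^2)^{k-|J|}r^{2|J|}\Delta^J_X\ge(1-r^2)^kI,
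$$
and this inequality passes to the closure.
\end{proof}

\begin{lemma}\label{conv}
The coefficients in \eqref{F} satisfy $\sum_mr^{|m|}\|a_m\|<\infty$ for all $r\in[0,1)$. In particular, $F$ is norm continuous on $\Dk(\cH)$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_k$ be multiplication by the coordinates on $L^2(\TT^k)$. Then $rU\in\Dk(L^2(\TT^k))$, and norm convergence of $F(rU)$ means uniform convergence of $\sum r^{|m|}\zeta^ma_m$ on $\TT^k$. Thus the $r^{|m|}a_m$ are the Fourier coefficients of a continuous function, and so are bounded. As $r<1$ is arbitrary, they are summable. Continuity follows from $\|X^{[m]}\|\le(\max_i\|X_i\|)^{|m|}$.
\end{proof}

For $X\in\Dk(\cH)$ and $\zeta\in\TT^k$, define
$$
P_X(\zeta):=\sum_{m\in\ZZ^k}\zeta^{-m}X^{[m]},\qquad
Q_X(\zeta):=\prod_{i=1}^k(I-\zeta_iX_i^*),\qquad
C_X(\zeta):=\Delta_X^{1/2}Q_X(\zeta)^{-1}.
$$
Multiplication by $C_X(\zeta)$ on $H^2(\DD^k)\otimes\cH$ is the invertible operator
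\begin{equation}\label{CR}
C_X(\bR):=(I\otimes\Delta_X^{1/2})\prod_{i=1}^k(I-R_i\otimes X_i^*)^{-1}.
\end{equation}
We write $d\zeta$ for normalized Haar measure on $\TT^k$, and $p(a,t):=(1-|a|^2)/|t-a|^2$ for the Poisson kernel of $\DD$.

\begin{lemma}\label{kernel}
Let $X\in\Dk(\cH)$. Then $P_X(\zeta)=C_X(\zeta)^*C_X(\zeta)$. For every free $k$-pluriharmonic $F$, every $r\in[0,1)$, and every $f\in H^2(\DD^k)\otimes\cH$,
\begin{align}
F(rX)&=\int_{\TT^k}F(r\zeta)\otimes P_X(\zeta)\,d\zeta,\label{int}\\
\langle\cP(\bR,X)f,f\rangle&=\int_{\TT^k}\langle P_X(\zeta)f(\zeta),f(\zeta)\rangle\,d\zeta=\|C_X(\bR)f\|^2.\label{toep}
\end{align}
\end{lemma}

\begin{proof}
The maps $L_i(T):=X_iT$ and $M_i(T):=TX_i^*$ on $B(\cH)$ all commute, and $X^{[m]}=L^{m^+}M^{m^-}(I)$. Summing geometric series gives
\begin{equation}\label{prod}
P_X(\zeta)=\prod_{i=1}^k\left[(\id-\bar\zeta_iL_i)^{-1}+(\id-\zeta_iM_i)^{-1}-\id\right](I).
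\end{equation}
Since $L_iM_i=\Phi_i$, the $i$th factor equals $(\id-\bar\zeta_iL_i)^{-1}(\id-\zeta_iM_i)^{-1}(\id-\Phi_i)$. Therefore
$$
P_X(\zeta)=(Q_X(\zeta)^{-1})^*\,\Delta_X\,Q_X(\zeta)^{-1}=C_X(\zeta)^*C_X(\zeta).
$$
The remaining formulas follow by termwise integration, using $\int\zeta^mP_X(\zeta)\,d\zeta=X^{[m]}$ for \eqref{int} and the fact that $R_i$ is multiplication by $\zeta_i$ for \eqref{toep}.
\end{proof}

\begin{proposition}\label{key}
For $X,Y\in\Dk(\cH)$ and $c>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X\prec^H_cY$;
\item[(b)] $X\prec^P_cY$;
\item[(c)] $\|C_X(\bR)C_Y(\bR)^{-1}\|\le c$;
\item[(d)] $P_X(\zeta)\le c^2P_Y(\zeta)$ for all $\zeta\in\TT^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{toep}, the function $\cP(\bR,\cdot)$ is positive, so (a) implies (b). Also by \eqref{toep}, condition (c) says that $\cP(\bR,X)\le c^2\cP(\bR,Y)$, and this follows from (b) by letting $r\to1$.

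Assume (c). In \eqref{toep}, take $f(\zeta)=\prod_i(1-|z_i|^2)^{1/2}(1-\bar z_i\zeta_i)^{-1}h$, where $z\in\DD^k$ and $h\in\cH$. We get
$$
\int_{\TT^k}\prod_{i=1}^kp(z_i,\zeta_i)\,\big\langle(c^2P_Y(\zeta)-P_X(\zeta))h,h\big\rangle\,d\zeta\ge0 .
$$
This is the Poisson integral of a continuous function, and letting $z$ tend radially to a point of $\TT^k$ gives (d).

Finally, assume (d) and let $F$ be positive. By \eqref{int},
$$
c^2F(rY)-F(rX)=\int_{\TT^k}F(r\zeta)\otimes\big(c^2P_Y(\zeta)-P_X(\zeta)\big)\,d\zeta\ge0,
$$
which is (a).
\end{proof}

For either kind of domination, the definition shows that $A\prec_cB$ if and only if $rA\prec_crB$ for all $r\in[0,1)$. Thus, for all $A,B\in\Dk(\cH)^-$,
\begin{equation}\label{closed}
A\prec^H_cB\iff A\prec^P_cB\iff P_{rA}(\zeta)\le c^2P_{rB}(\zeta)\ \text{ for all } r\in[0,1),\ \zeta\in\TT^k .
\end{equation}

\begin{proposition}\label{zero}
The Harnack part of $0$ is $\Dk(\cH)$.
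\end{proposition}

\begin{proof}
If $A\in\Dk(\cH)$, then $P_A$ is continuous on $\TT^k$ with positive invertible values. Since $P_0=I$, Proposition \ref{key} gives $A\sim^H0$.

Conversely, suppose that $0\prec^H_cA$. Then $c^2P_{rA}\ge I$, so
$c^2\Delta_{rA}=c^2Q_{rA}^*P_{rA}Q_{rA}\ge Q_{rA}^*Q_{rA}$ on $\TT^k$. Integrating, we obtain
$$
c^2\Delta_{rA}\ge\sum_{q\in\{0,1\}^k}r^{2|q|}A^q(A^q)^*\ge I .
$$
By Lemma \ref{radial}, also $I-r^2A_iA_i^*\ge c^{-2}I$. Letting $r\to1$ shows that $A\in\Dk(\cH)$.
\end{proof}

\section{Completeness and invariance on the Harnack parts}

In this section, we prove completeness and invariance on all Harnack parts of the closed polydisk. Each proof consists in choosing a suitable $F$ in \eqref{dom}.

\begin{proposition}\label{complete}
On every Harnack part of $\Dk(\cH)^-$, the function $\delta_H$ is a complete metric, and
\begin{equation}\label{norm}
\max_i\|A_i-B_i\|\le4\big(e^{2\delta_H(A,B)}-1\big).
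\end{equation}
\end{proposition}

\begin{proof}
Suppose that $A\sim^H_cB$ with $c>1$. For $|\lambda|=1$, the function $F(X)=I-\operatorname{Re}(\lambda X_i)$ satisfies $0\le F\le2I$. Hence
$$
r\operatorname{Re}\big(\lambda(B_i-A_i)\big)=F(rA)-F(rB)\le(c^2-1)F(rB)\le2(c^2-1)I .
$$
Let $r\to1$ and let $\lambda$ run over the fourth roots of unity. The real and imaginary parts of $B_i-A_i$ then have norm at most $2(c^2-1)$, which proves \eqref{norm}. In particular, $\delta_H$ separates points. Symmetry is clear, and the triangle inequality holds because domination constants multiply.

Let $\{A^{(n)}\}$ be a $\delta_H$-Cauchy sequence. By \eqref{norm}, it converges in norm to some $A\in\Dk(\cH)^-$. Given $\epsilon>0$, for all large $n$ and $l$ we have
$$
e^{-2\epsilon}F(rA^{(n)})\le F(rA^{(l)})\le e^{2\epsilon}F(rA^{(n)})
$$
for every positive $F$ and every $r\in[0,1)$. By Lemmas \ref{radial} and \ref{conv}, we may let $l\to\infty$. Thus $A$ lies in the same Harnack part, and $\delta_H(A^{(n)},A)\le\epsilon$ for all large $n$.
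\end{proof}

The group $Aut(\Dk)$ consists of the $k$-tuples $\Psi$ of free holomorphic functions with scalar coefficients which map each $\Dk(\cK)$ onto itself and have an inverse of the same kind. Such a $\Psi$ restricts to an automorphism of $\DD^k$. Every automorphism of $\DD^k$ is a permutation $\sigma$ of the coordinates followed by automorphisms $\varphi_i$ of $\DD$ in each coordinate \cite[Section 7.3]{Ru}. A power series in commuting variables is determined by its scalar values, so
$$
\Psi(X)=\big(\varphi_1(X_{\sigma(1)}),\dots,\varphi_k(X_{\sigma(k)})\big).
$$
The $\varphi_i$ are holomorphic near $\overline\DD$. Hence this formula, and the corresponding one for $\Psi^{-1}$, extend $\Psi$ to a homeomorphism of $\Dk(\cH)^-$.

\begin{proposition}\label{invariant}
If $A,B\in\Dk(\cH)^-$ and $\Psi\in Aut(\Dk)$, then $A\prec^H_cB$ if and only if $\Psi(A)\prec^H_c\Psi(B)$.
\end{proposition}

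\begin{proof}
Suppose that $A\prec^H_cB$. Fix $r\in[0,1)$ and $\zeta\in\TT^k$, and put $G(X):=P_{r\Psi(X)}(\zeta)\ge0$ for $X$ in the closed polydisk. The functions $g_i:=(1-r\bar\zeta_i\varphi_i)^{-1}-\frac12$ are holomorphic near $\overline\DD$. Let $\tilde g_i$ be obtained by conjugating the Taylor coefficients of $g_i$. Formula \eqref{prod}, applied to $r\Psi(X)$, reads
$$
G(X)=\prod_{i=1}^k\left[g_i(L_{\sigma(i)})+\tilde g_i(M_{\sigma(i)})\right](I),
$$
where $L_i$ and $M_i$ are the maps associated with $X$. Different factors involve different coordinates, so multiplying out gives $G(X)=\sum_mb_mX^{[m]}$, with scalars $b_m$ independent of $X$ and $\sum|b_m|<\infty$. Thus $G$ is a positive free $k$-pluriharmonic function, continuous on the closed polydisk. Letting $s\to1$ in $G(sA)\le c^2G(sB)$, we get $P_{r\Psi(A)}(\zeta)\le c^2P_{r\Psi(B)}(\zeta)$. By \eqref{closed}, $\Psi(A)\prec^H_c\Psi(B)$. For the converse, apply this to $\Psi^{-1}$.
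\end{proof}

\section{The hyperbolic geometry of the regular polydisk}

In this section, we prove \cite[Theorem 4.3]{Po}, with its items in their original order. Item (vi) is stated there only for the parts of
$$
\Dk(\cH)_0^-:=\{X\in\Dk(\cH)^-:\ X\prec^P0\}.
$$
In item (iv), the exponents $-1$ of \eqref{CR} are missing from the printed statement. This is a misprint: they appear in \cite[Theorem 3.3]{Po}, of which (iv) is presented as a special case.

\begin{theorem}\label{main}
The regular polydisk has the following properties.
\begin{enumerate}
\item[(i)] For $A,B\in\Dk(\cH)^-$, we have $A\sim^HB$ if and only if $A\sim^PB$.
\item[(ii)] On every Harnack part of $\Dk(\cH)^-$, $\delta_H=\delta_\cP$.
\item[(iii)] If $A,B\in\Dk(\cH)^-$, $A\sim^HB$, and $\Psi\in Aut(\Dk)$, then $\Psi(A)\sim^H\Psi(B)$ and
$$\delta_H(\Psi(A),\Psi(B))=\delta_H(A,B).$$
\item[(iv)] For $A,B\in\Dk(\cH)$,
$$
\delta_H(A,B)=\ln\max\left\{\|C_A(\bR)C_B(\bR)^{-1}\|,\ \|C_B(\bR)C_A(\bR)^{-1}\|\right\}.
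$$
\item[(v)] For $z,w\in\DD^k$,
$$
\delta_H(z,w)=\frac12\ln\prod_{i=1}^k\frac{1+|\psi_{z_i}(w_i)|}{1-|\psi_{z_i}(w_i)|},
$$
and the Kobayashi distance $K$ of $\DD^k$ satisfies $K\le\delta_H\le kK$.
\item[(vi)] The metric $\delta_H$ is complete on every Harnack part of $\Dk(\cH)^-$. In particular, it is complete on $\Dk(\cH)$ and on the Harnack parts of $\Dk(\cH)^-_0$.
\item[(vii)] On $\Dk(\cH)$, the metric $\delta_H$ induces the operator norm topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (i) and (ii) follow from \eqref{closed}, and (iii) from Proposition \ref{invariant}. Item (iv) follows from the equivalence of (a) and (c) in Proposition \ref{key}; the maximum is at least $1$ because the two operators are inverse to each other.

To prove (v), note that $P_z(\zeta)=\prod_ip(z_i,\zeta_i)I$. For $a,b\in\DD$ and $t\in\TT$, the identities
$$
1-|\psi_a(b)|^2=\frac{(1-|a|^2)(1-|b|^2)}{|1-\bar ab|^2},\qquad
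|\psi_a(t)-\psi_a(b)|=\frac{(1-|a|^2)\,|t-b|}{|t-a|\,|1-\bar ab|}
$$
give $p(b,t)/p(a,t)=p(\psi_a(b),\psi_a(t))$. Since $\psi_a$ maps $\TT$ onto $\TT$, this ratio has maximum $e^{2\delta_\DD(a,b)}$ and minimum $e^{-2\delta_\DD(a,b)}$. The variables $\zeta_i$ are independent, so Proposition \ref{key}(d) yields
$$
\delta_H(z,w)=\sum_{i=1}^k\delta_\DD(z_i,w_i),
$$
which is the stated formula. The inequalities follow because $K(z,w)=\max_i\delta_\DD(z_i,w_i)$ (see \cite{JP}).

Item (vi) is Proposition \ref{complete}. The set $\Dk(\cH)$ is a Harnack part by Proposition \ref{zero}, and $\Dk(\cH)^-_0$ is a union of Harnack parts by (i) and the transitivity of $\prec^P$.

For (vii), convergence in $\delta_H$ implies norm convergence by \eqref{norm}. The converse follows from (iv), since $C_X(\bR)$ and its inverse are norm continuous functions of $X\in\Dk(\cH)$.
\end{proof}

\section{From the polydisk to the regular polyballs}

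In this section, we deduce the properties of the Poisson metric on a polyball from the polydisk case. We then prove completeness and a Schwarz-Pick lemma for its Harnack metric.

Fix ${\bf n}=(n_1,\dots,n_k)$. Now each $X_i=(X_{i,1},\dots,X_{i,n_i})$ is a row of operators, entries of different rows commute, and $\Phi_i(T):=\sum_jX_{i,j}TX_{i,j}^*$. With $\|X_i\|$ the row norm, the conditions that defined $\Dk(\cH)$ now define the {\it regular polyball} $\Bn(\cH)$. Lemma \ref{radial} holds with the same proof, with $\Phi_i(I)$ in place of $X_iX_i^*$.

For a $k$-tuple $\alpha$ of words, put $X_\alpha:=X_{1,\alpha_1}\cdots X_{k,\alpha_k}$, where $X_{i,\alpha_i}$ is the monomial in the $i$th row given by $\alpha_i$. A free $k$-pluriharmonic function is now a norm convergent series $F=\sum_{m\in\ZZ^k}F_m$, where
$$
F_m(X)=\sum_{|\alpha_i|=m_i^+,\ |\beta_i|=m_i^-}a_{\alpha,\beta}\otimes X_\alpha X_\beta^* .
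$$
The kernel $\cP(\bR,X)$ has coefficients $a_{\alpha,\beta}=R_{\tilde\alpha}^*R_{\tilde\beta}$. Here the tilde reverses words, and the $R_{i,j}$ are the right creation operators on the tensor product of the full Fock spaces over $\CC^{n_1},\dots,\CC^{n_k}$. The domination relations and the metrics are defined as before.

Define a commuting $k$-tuple $\Lambda(X)$ by $\Lambda(X)_i:=\sum_jR_{i,j}^*\otimes X_{i,j}$. Since $R_{i,j}^*R_{i,l}=\delta_{jl}I$, we have $\Lambda(X)_i(I\otimes T)\Lambda(X)_i^*=I\otimes\Phi_i(T)$. Hence
\begin{equation}\label{Lam}
\|\Lambda(X)_i\|=\|X_i\|,\qquad\Delta_{\Lambda(X)}=I\otimes\Delta_X .
\end{equation}
Thus $\Lambda$ is the restriction of a linear isometry, and it maps the closed polyball into a closed regular polydisk.

\begin{theorem}\label{transfer}
For $A,B\in\Bn(\cH)^-$, we have $A\prec^P_cB$ if and only if $\Lambda(A)\prec^H_c\Lambda(B)$. Consequently, $\delta_\cP$ is a complete metric on every Poisson part, and $\Bn(\cH)$ is the Poisson part of $0$. On $\Bn(\cH)$, the metric $\delta_\cP$ induces the norm topology and is given by the formula in Theorem \ref{main}(iv), with $C_X(\bR):=C_{\Lambda(X)}(1,\dots,1)$.
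\end{theorem}

\begin{proof}
Expanding $\Lambda(X)^{[m]}$ shows that $\cP(\bR,X)=P_{\Lambda(X)}(1,\dots,1)=C_X(\bR)^*C_X(\bR)$ for $X\in\Bn(\cH)$. Let $W_\zeta$ be the unitary which multiplies tensors of multidegree $q$ by $\zeta^q$. Then $W_\zeta R_{i,j}W_\zeta^*=\zeta_iR_{i,j}$, so
$$
P_{\Lambda(X)}(\zeta)=(W_\zeta\otimes I)\,\cP(\bR,X)\,(W_\zeta\otimes I)^*,\qquad\zeta\in\TT^k.
$$
The equivalence now follows from \eqref{closed}, and the distance formula from Proposition \ref{key}(d). The assertions about the part of $0$ and the topology follow from \eqref{Lam}, Proposition \ref{zero}, and Theorem \ref{main}(vii). Completeness follows from Proposition \ref{complete}, because $\Lambda(\Bn(\cH)^-)$ is norm closed and $\delta_H$-convergence implies norm convergence.
\end{proof}

Below, ``uniformly'' means uniformly over the closed polyballs of all Hilbert spaces.

\begin{lemma}\label{conv2}
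For every free $k$-pluriharmonic $F$ on $\Bn$ and every $r\in[0,1)$, the series $F(rX)=\sum_mr^{|m|}F_m(X)$ converges absolutely and uniformly.
\end{lemma}

\begin{proof}
Let $N_m<\infty$ be the supremum of $\|F_m\|$ over all closed polyballs $\Bn(\cK)^-$. For each $m$, choose a point at which $\|F_m\|\ge N_m/2$, and let $Z$ be the direct sum of these points. By Lemma \ref{radial}, the tuple with rows $rZ_i\otimes U_i$ lies in the open polyball. Evaluating $F$ there, as in Lemma \ref{conv}, shows that $r^{|m|}\|F_m(Z)\|$ is bounded in $m$. Hence so is $r^{|m|}N_m$, for every $r<1$.
\end{proof}

\begin{theorem}\label{ball}
The Harnack metric on $\Bn(\cH)^-$ has the following properties.
\begin{enumerate}
\item[(i)] It is complete on every Harnack part, and $\Bn(\cH)$ is the Harnack part of $0$.
\item[(ii)] Let $G=(G_1,\dots,G_l)$ be a free holomorphic map, with scalar coefficients, from $\Bn$ to a closed regular polyball. Assume that the rows $G_1,\dots,G_l$ depend on pairwise disjoint sets of the rows $X_1,\dots,X_k$. Let $A\sim^HB$, and assume that the norm limits $G(A):=\lim_{s\to1}G(sA)$ and $G(B):=\lim_{s\to1}G(sB)$ exist, as they do for $A,B\in\Bn(\cH)$. Then $G(A)\sim^HG(B)$ and
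$$
\delta_H(G(A),G(B))\le\delta_H(A,B).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The proof of Proposition \ref{complete} applies, with $X_{i,j}$ in place of $X_i$ and Lemma \ref{conv2} in place of Lemma \ref{conv}. Since $\cP(\bR,\cdot)$ is positive, Theorem \ref{transfer} shows that the Harnack part of $0$ lies in $\Bn(\cH)$. Conversely, any $X\in\Bn(\cH)$ equals $\rho Y$ for some $\rho\in(0,1)$ and $Y\in\Bn(\cH)$. Termwise integration gives
$$
F(rX)=\int_{\TT^k}\prod_{i=1}^kp(r\rho,\zeta_i)\,F(\zeta_1Y_1,\dots,\zeta_kY_k)\,d\zeta,\qquad r\in[0,1).
$$
The scalar weight lies between $c^{-2}$ and $c^2$, where $c^2:=\big(\frac{1+\rho}{1-\rho}\big)^k$, and it equals $1$ when $r=0$. Hence $X\sim^H_c0$.

(ii) Suppose that $A\prec^H_cB$. Fix $r,s\in[0,1)$ and a positive free $l$-pluriharmonic function $F$ on the target, and put $\Theta(X):=F(rG(sX))\ge0$. By Lemma \ref{conv2}, $\Theta$ is a uniform limit of finite sums of terms $a\otimes G(sX)_\alpha G(sX)_\beta^*$ in which, for each $j$, at least one of $\alpha_j,\beta_j$ is empty. By the same lemma and the hypothesis on $G$, the factors $G(sX)_\alpha$ and $G(sX)_\beta$ are uniform limits of polynomials $u$ and $v$ in disjoint sets of rows. For such polynomials, $u(X)v(X)^*$ is free $k$-pluriharmonic.

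Taking real parts, we find for each $\epsilon>0$ a self-adjoint free $k$-pluriharmonic polynomial $E$ which is uniformly within $\epsilon$ of $\Theta$. Then $E+\epsilon I$ is positive, so $E(A)+\epsilon I\le c^2(E(B)+\epsilon I)$. Letting $\epsilon\to0$ and then $s\to1$ gives $F(rG(A))\le c^2F(rG(B))$. Thus $G(A)\prec^H_cG(B)$, and the same holds with $A$ and $B$ interchanged.
\end{proof}

When each $G_i$ depends only on $X_i$, part (ii) is \cite[Theorem 2.4]{Po}. When $l=1$, the hypothesis on the rows is vacuous, and we recover the Schwarz-Pick lemmas \cite[Proposition 2.5 and Corollary 4.4]{Po} for maps into the noncommutative ball. Finally, by \cite{Po-aut}, every free holomorphic automorphism $\Psi$ of $\Bn$ acts row by row up to a permutation and extends to a homeomorphism of $\Bn(\cH)^-$. Applying (ii) to $\Psi$ and $\Psi^{-1}$ gives the invariance theorem \cite[Theorem 2.6]{Po}.

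\end{document}
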